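# Local stationarity of harmonic crystals without mixing rates, fourth moments or curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudnikova and Spohn proved that a harmonic crystal with slowly varying random data converges locally to a stationary Gaussian field. They assumed a polynomial mixing rate, clustering of fourth moments, and nondegenerate Hessians of the dispersion relations. We remove the first assumption, replace the second by uniform integrability of single-site second moments, and replace the third by the absence of flat bands. For exponentially decaying interactions, our condition on the crystal is necessary and sufficient. We also prove local stationarity for slow modulations of any stationary finite-variance field with trivial tail, even when its correlations are not summable. In both cases the local limits at distant points are independent, and the transport law holds for single samples.

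## 1. Introduction

Consider the crystal
$$\ddot u(x,t)=-\sum_{y\in\mathbb Z^d}V(x-y)u(y,t),\qquad Y=(u,\dot u):\mathbb Z^d\to\mathbb R^{2n}.$$
Write $\hat f(\theta)=\sum_x f(x)e^{ix\cdot\theta}$, and let $d\theta$ be normalized Haar measure on $\mathbb T^d$. Throughout, $V$ is real and summable, $V(-x)=V(x)^T$, and $\hat V\ge0$. The initial data $Y^\varepsilon$ are centered, with covariance $Q_\varepsilon(x,y)=\mathbb E\,Y^\varepsilon(x)Y^\varepsilon(y)^T$.

### Known results

Extending the one-dimensional work [DPST], Dudnikova and Spohn [DS, Theorem 3.5] proved that the field near $r/\varepsilon$ at time $\tau/\varepsilon$ converges to a stationary Gaussian field. They assume that $V$ decays exponentially, together with the following conditions.

- **E4.** Each band has almost everywhere nondegenerate Hessian.
- **E5.** No sum or difference of two distinct bands is constant.
- **E6.** $\|\hat V^{-1}\|\in L^1$.
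- **V1.** Near $r/\varepsilon$, the covariance approaches a stationary covariance $R(r,\cdot)$ at a polynomial rate, with $R$ of class $C^1$ in $r$.
- **V2.** $\|Q_\varepsilon(x,y)\|\le C(1+|x-y|)^{-\gamma}$ with $\gamma>d$.
- **V3.** $\Delta_\varepsilon(\rho)\le C(1+\rho)^{-\kappa}$ with $\kappa>0$.
- **V4.** Fourth moments are bounded by a sum over pairings of products of the bounds in V2.

Here
$$\Delta_\varepsilon(\rho)=\sup\left|\mathbb Ee^{i\langle Y^\varepsilon,\psi+\psi'\rangle}-\mathbb Ee^{i\langle Y^\varepsilon,\psi\rangle}\,\mathbb Ee^{i\langle Y^\varepsilon,\psi'\rangle}\right|,$$
where $\psi,\psi'$ are real and have finite supports at distance at least $\rho$. As in the proofs of [DS], constants are uniform in $\varepsilon$, and E4 and E5 refer to every local analytic branch.

For translation-invariant data, the corresponding theorem [DKS] requires an integrable Ibragimov or Rosenblatt mixing rate. Later work treats half-spaces under a polynomial $\varphi$-mixing rate [D1], further hydrodynamic limits [D2], and data with several temperatures [D3]. To my knowledge, the Gaussian limit theorems in this literature all retain a nondegeneracy condition on the bands and quantitative mixing.

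Among general central limit theorems, the rate-free results for nonstationary arrays of Peligrad [P] and Bradley–Tone [BT] require strong mixing of $\sigma$-algebras and a maximal correlation bounded away from one. We assume neither. The coefficient $\Delta_\varepsilon$, a version of Withers' $\ell$-mixing [W], involves only characteristic functions. Under Kolmogorov-type assumptions, central limit theorems for Fourier transforms of stationary fields were proved by Peligrad–Wu [PW], Cohen–Conze [CC], and recently Björklund [Bj].

### What is new

1. V3 is weakened to mixing with no rate, and V4 to single-site uniform integrability. V1 needs no rate or differentiability, and V2 is weakened to boundedness of the covariance operator. The main tool is a new central limit theorem, Proposition 7.
2. For slowly modulated stationary data, finite variance and completely positive entropy suffice. This strengthens [DKS] already in the translation-invariant case.
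3. E4 is replaced by the absence of flat bands, and the resulting condition is necessary and sufficient for exponentially decaying $V$. Long-range interactions are also covered. E6 is not needed for velocities.
4. The conclusion is stronger: it includes asymptotic independence and a law of large numbers.

## 2. Results

### The crystal

The solution operator $U(t)$ is convolution with an $\ell^1$ kernel, so it acts on random fields with bounded second moments. Its adjoint satisfies
$$\widehat{U(t)^*\psi}=e^{tB}\hat\psi,\qquad B=\begin{pmatrix}0&-\hat V\\1&0\end{pmatrix}.$$

**(H1)** On an open set of full measure, $\hat V$ is $C^1$ and invertible, and its eigenvalues have locally constant multiplicities.

On this set let $\omega_1^2<\omega_2^2<\cdots$ be the distinct eigenvalues, with $\omega_j>0$ and spectral projections $\Pi_j$. Put $\lambda_{\pm j}=\pm\omega_j$ and $\Pi_{-j}=\Pi_j$. Then
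$$e^{tB}=\sum_j e^{it\lambda_j}P_j,\qquad P_j=\frac12\begin{pmatrix}\Pi_j&i\lambda_j\Pi_j\\-i\lambda_j^{-1}\Pi_j&\Pi_j\end{pmatrix},\qquad P_jP_k=\delta_{jk}P_j .$$
Let $O_j$ be the open set on which the signed label $j$ is in use, and set $P_j=0$ elsewhere.

**(H2)** For $j\ne k$ and every $w\in\mathbb R^d$, the set $\{\theta\in O_j\cap O_k:\nabla\lambda_j-\nabla\lambda_k=w\}$ is null.

Let $\mathcal D_2$ be the space of real $\psi=(\psi^0,\psi^1)\in\ell^1$ with $\hat V^{-1/2}\hat\psi^0\in L^2$. Define $\mathcal D_\infty$ in the same way with $L^\infty$. Then $P_j\hat\psi$ lies in $L^2$ or $L^\infty$, respectively.

Both spaces contain all local velocity observables. Under E6, $\mathcal D_2$ contains every finitely supported $\psi$. So does $\mathcal D_\infty$ if the crystal is pinned, that is, if $\hat V$ is invertible everywhere.

### Two classes of data

**Class M** consists of the centered families satisfying the following four conditions.

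- **(M1)** There is a continuous $\hat R$ on $\mathbb R^d\times\mathbb T^d$, with Fourier coefficients $R(r,z)$, such that for each $z$, $Q_\varepsilon(x+z,x)-R(\varepsilon x,z)\to0$ uniformly for $\varepsilon x$ in bounded sets.
- **(M2)** $\mathbb E\langle Y^\varepsilon,\psi\rangle^2\le\Lambda\|\psi\|_2^2$ for a constant $\Lambda$.
- **(M3)** $\lim_{\rho\to\infty}\limsup_{\varepsilon\to0}\Delta_\varepsilon(\rho)=0$.
- **(M4)** $\lim_{A\to\infty}\limsup_{\varepsilon\to0}\sup_x\mathbb E\big[|Y^\varepsilon(x)|^2;\,|Y^\varepsilon(x)|>A\big]=0$.

**Class K** is defined as follows. Let $T$ be a measure-preserving $\mathbb Z^d$-action on a standard probability space. Assume that it has *completely positive entropy*: every nontrivial finite partition has positive mean entropy. The data are
$$Y^\varepsilon(x)=F(\varepsilon x)\circ T_x,\qquad F(r)=\sum_m a_m(r)f_m .$$
Here the $f_m\in L^2(\mathbb P;\mathbb R^{2n})$ are centered, the functions $a_m(r)=\int e^{ik\cdot r}\mu_m(dk)$ are real, and
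$$\sum_m\|\mu_m\|\,\|f_m\|_2<\infty,$$
where $\|\mu_m\|$ is the total variation. We let $\hat R(r,\cdot)$ be the spectral density of the stationary field $F(r)\circ T_x$. Section 5 constructs a version that is continuous in $r$ for almost every $\theta$, and we use that version.

The profile $F$ may be any constant plus a function in $H^s(\mathbb R^d;L^2(\mathbb P))$, $s>d/2$, with centered values. Indeed, the Fourier transform of such a Sobolev function is Bochner integrable.

Every stationary field with trivial tail generates an action of completely positive entropy (Section 5). This includes translation-invariant extremal Gibbs measures, such as the critical planar Ising model, whose correlations are not summable.

### The main theorem

Define
$$\mathcal Q_{\tau,r}(\psi)=\sum_j\int (P_j\hat\psi)^*\,\hat R\big(r+\tau\nabla\lambda_j(\theta),\theta\big)\,P_j\hat\psi\;d\theta .$$
Translations and $U(t)^*$ multiply each $P_j\hat\psi$ by a phase, so this form is invariant under both. Each block $W_j=P_j^*\hat R(r+\tau\nabla\lambda_j,\theta)P_j$ is a weak solution of the transport equation $\partial_\tau W_j=\nabla\lambda_j\cdot\nabla_rW_j$.

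**Theorem 1.** *Assume (H1) and (H2). For data of class M put $\mathcal D=\mathcal D_2$. For data of class K put $\mathcal D=\mathcal D_\infty$, or $\mathcal D=\mathcal D_2$ if (M2) also holds. Along any sequence $\varepsilon\to0$, suppose that*
$$|t_\varepsilon|\to\infty,\quad \varepsilon t_\varepsilon\to\tau\in\mathbb R,\quad \varepsilon x_\varepsilon^p\to r_p,\quad |x^p_\varepsilon-x^{p'}_\varepsilon|\to\infty\ \ (p\ne p'),$$
*where $x^1_\varepsilon,\dots,x^q_\varepsilon\in\mathbb Z^d$.*

*(a) For all $\psi_1,\dots,\psi_q\in\mathcal D$,*
$$S_\varepsilon:=\sum_p\langle Y^\varepsilon(x^p_\varepsilon+\cdot\,,t_\varepsilon),\psi_p\rangle\ \Rightarrow\ N(0,\sigma^2),\qquad\sigma^2=\sum_p\mathcal Q_{\tau,r_p}(\psi_p).$$
*Thus the $q$ local fields converge jointly to independent stationary Gaussian fields.*

*(b) In class K, $\mathbb ES_\varepsilon^2\to\sigma^2$. The same holds in class M if*
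$$\sum_z\sup_{\varepsilon,x}\|Q_\varepsilon(x+z,x)\|<\infty.\tag{1}$$

*(c) If $\mathcal D$ contains all finitely supported functions, the local fields converge in law in $\mathcal H_\alpha=\ell^2\big((1+|x|^2)^\alpha\big)$ for every $\alpha<-d/2$.*

**Theorem 2.** *If $V$ decays exponentially, the following are equivalent.*

1. *(H1) and (H2) hold.*
2. *$\det\hat V\not\equiv0$, and no $\lambda_j-\lambda_k$ with $j\neq k$ is constant on a nonempty open set. That is, E5 holds and no band is flat.*
3. *For every centered translation-invariant datum satisfying V1–V4, the law of $\dot u(0,t)$ converges to a Gaussian law as $t\to\infty$.*

These theorems contain [DS, Theorem 3.5]. Conditions E4 and E5 give statement 2 of Theorem 2. The assumptions of [DS] on $R$, together with V1, give (M1). Condition V2 gives (1), hence (M2) by Schur's test. Finally, V3 gives (M3) and V4 gives (M4).

Taking $F$ constant gives the following special case. *In a pinned crystal satisfying (H1) and (H2), every centered translation-invariant measure with finite variance and trivial tail converges to a Gaussian measure.*

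The following crystals are covered here but not in [DS].

- The central-force square lattice $\hat V=\operatorname{diag}(3-2\cos\theta_1,\,3-2\cos\theta_2)$. Both Hessian determinants vanish identically.
- The unpinned scalar nearest-neighbor crystal in $d=1,2$. Velocities and strains lie in $\mathcal D_\infty$.
- The long-range chain $\hat V=1+\sum_{x\ge1}x^{-1-s}(1-\cos x\theta)$, $s>0$. Here $\omega'$ is analytic and nonconstant on $(0,2\pi)$.

Our last result concerns single samples. Fix $\psi_1,\dots,\psi_l\in\mathcal D$, put
$$Z_\varepsilon(x)=\big(\langle Y^\varepsilon(x+\cdot\,,t_\varepsilon),\psi_i\rangle\big)_{i\le l},$$
and let $\gamma_r$ be its Gaussian limit law when $\varepsilon x\to r$.

**Corollary 3.** *In the setting of Theorem 1, let $m_\varepsilon:\mathbb Z^d\to\mathbb R^l$ be deterministic, let $\varphi\in C_c(\mathbb R^d)$, and let $f$ be bounded and Lipschitz. Then, in $L^1(\mathbb P)$,*
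$$\varepsilon^d\sum_x\varphi(\varepsilon x)\Big[f\big(m_\varepsilon(x)+Z_\varepsilon(x)\big)-\int f\big(m_\varepsilon(x)+z\big)\gamma_{\varepsilon x}(dz)\Big]\to0 .$$
*If Theorem 1(b) applies and $\varepsilon^d\sum_x|\varphi(\varepsilon x)||m_\varepsilon(x)|^2$ is bounded, this also holds for every quadratic form $f$.*

One may take for $m_\varepsilon$ the observables of a deterministic solution added to the random one. The averaged quadratic observables of a single sample then split into those of the deterministic wave and the transported random part. This links the random setting to the deterministic one of Mielke [Mi], a connection asked about in [DS].

## 3. Three lemmas on the dynamics

We replace stationary phase by the asymptotic velocity argument familiar from scattering theory. In Lemmas 4 and 5, $\lambda$ is a real $C^1$ function on an open set $O\subset\mathbb T^d$. Functions on $O$ are extended by zero.

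**Lemma 4.** *Let $h\in L^2(O)$ and $\hat\Phi_\varepsilon=e^{i(x_\varepsilon\cdot\theta+t_\varepsilon\lambda)}h$, where $\varepsilon x_\varepsilon\to r$ and $\varepsilon t_\varepsilon\to\tau$. Then $\nu_\varepsilon=\sum_x|\Phi_\varepsilon(x)|^2\delta_{\varepsilon x}$ converges weakly to the image $\nu$ of $|h|^2d\theta$ under $r+\tau\nabla\lambda$. For every bounded continuous $a$,*
$$\big\|\,[a(\varepsilon\,\cdot)\Phi_\varepsilon]^{\wedge}-a(r+\tau\nabla\lambda)\hat\Phi_\varepsilon\big\|_{L^2}\to0.\tag{2}$$

*Proof.* For $a(y)=e^{ik\cdot y}$, the first term in (2) is $\hat\Phi_\varepsilon(\theta+\varepsilon k)$. If $h\in C_c(O)$, then (2) holds because
$$\varepsilon k\cdot x_\varepsilon+t_\varepsilon\big(\lambda(\theta+\varepsilon k)-\lambda(\theta)\big)\to k\cdot\big(r+\tau\nabla\lambda(\theta)\big)$$
locally uniformly on $O$. By density it holds for all $h\in L^2(O)$.

Pairing with $\hat\Phi_\varepsilon$ and applying Lévy's continuity theorem gives $\nu_\varepsilon\Rightarrow\nu$. Integrating in $k$ gives (2) for $a\in C_c^\infty$.

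For general $a$, choose $b\in C_c^\infty$ close to $a$ in $L^2(\nu)$. Since $\int|a-b|^2d\nu_\varepsilon\to\int|a-b|^2d\nu$, the upper limit in (2) is at most $2\|a-b\|_{L^2(\nu)}$. ∎

**Lemma 5.** *If all level sets of $\nabla\lambda$ are null and $g\in L^1(O)$, then*
$$\sup_{x\in\mathbb Z^d}\Big|\int e^{i(x\cdot\theta+t\lambda)}g\,d\theta\Big|\to0\qquad(|t|\to\infty).$$

*Proof.* By density assume $g\in L^2$. Apply Lemma 4 with $h=g$, $\varepsilon=1/|t|$ and $x_\varepsilon=0$. The limit $\nu$ has no atoms, so the largest atom of $\nu_\varepsilon$ tends to zero. ∎

In the setting of Theorem 1, we have $S_\varepsilon=\langle Y^\varepsilon,\Phi_\varepsilon\rangle$, where $\Phi_\varepsilon\in\ell^1$ is real and
$$\hat\Phi_\varepsilon=\sum_{p,j}e^{i(x^p_\varepsilon\cdot\theta+t_\varepsilon\lambda_j)}h_{pj},\qquad h_{pj}=P_j\hat\psi_p .\tag{3}$$
By (H2) with $k=-j$, Lemma 5 applies to each $\lambda_j$. Hence
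$$\sup_\varepsilon\|\Phi_\varepsilon\|_2<\infty,\qquad\|\Phi_\varepsilon\|_\infty\to0.\tag{4}$$

**Lemma 6.** *Let $M$ be a bounded continuous matrix function. Let the matrices $M_\varepsilon(x)$ be uniformly bounded, with $M_\varepsilon(x)-M(\varepsilon x)\to0$ uniformly for $\varepsilon x$ in bounded sets. Then, for $\Phi_\varepsilon$ as in (3) and each $z$,*
$$\sum_x\Phi_\varepsilon(x+z)^TM_\varepsilon(x)\Phi_\varepsilon(x)\to\sum_{p,j}\int e^{iz\cdot\theta}\,h_{pj}^*M(r_p+\tau\nabla\lambda_j)h_{pj}\,d\theta .$$

*Proof.* Tightness of the measures in Lemma 4 lets us replace $M_\varepsilon(x)$ by $M(\varepsilon x)$. By Parseval's identity and (2), the sum then equals, up to $o(1)$,
$$\sum_{p,j,p',k}\int e^{i[(x^{p'}_\varepsilon-x^p_\varepsilon)\cdot\theta+t_\varepsilon(\lambda_k-\lambda_j)]}\,e^{iz\cdot\theta}h_{pj}^*M(r_{p'}+\tau\nabla\lambda_k)h_{p'k}\,d\theta .$$
The amplitudes are fixed $L^1$ functions. Terms with $j\ne k$ vanish in the limit by (H2) and Lemma 5. Terms with $j=k$ and $p\ne p'$ vanish by the Riemann–Lebesgue lemma. ∎

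## 4. Class M

Let $w_L(z)=\prod_{i=1}^d(1-|z_i|/L)_+$.

**Proposition 7.** *Let $Y^\varepsilon$ be centered fields satisfying (M2)–(M4), and let $\Phi_\varepsilon$ be any real weights satisfying (4). Put*
$$v_\varepsilon(L)=\sum_{x,y}w_L(x-y)\,\Phi_\varepsilon(x)^TQ_\varepsilon(x,y)\Phi_\varepsilon(y).$$
*If $\lim_{L\to\infty}\lim_{\varepsilon\to0}v_\varepsilon(L)=\sigma^2$, then $\langle Y^\varepsilon,\Phi_\varepsilon\rangle\Rightarrow N(0,\sigma^2)$.*

Bernstein's method needs a Lindeberg condition for large blocks, which is where [DS] uses V4. We instead divide small blocks at random into two groups and derive a functional equation for the limit law. Random signs have been used before to prove moment inequalities under interlaced mixing [BS].

*Proof.* By scaling, truncation and (M2), we may assume that $\Phi_\varepsilon$ has finite support and $\|\Phi_\varepsilon\|_2\le1$. Write $S=\langle Y^\varepsilon,\Phi_\varepsilon\rangle$ and $\chi_\varepsilon(s)=\mathbb Ee^{isS}$. The laws of $S$ are tight, so it suffices to identify the limit $\chi$ of $\chi_\varepsilon$ along a weakly convergent subsequence. Centering and (M2) give
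$$|\chi(s)-1|\le\Lambda s^2/2.\tag{5}$$

Fix $L$ and $a\in\{0,\dots,L-1\}^d$. Tile $\mathbb Z^d$ by the cubes $C=a+Ly+\{0,\dots,L-1\}^d$, $y\in\mathbb Z^d$. Put
$$X_C=\langle Y^\varepsilon,1_C\Phi_\varepsilon\rangle,\qquad v=v_\varepsilon(L,a)=\sum_C\mathbb EX_C^2\in[0,\Lambda].$$
Two sites $x,y$ share a cube for a fraction $w_L(x-y)$ of the shifts $a$. The average of $v_\varepsilon(L,a)$ over $a$ is therefore $v_\varepsilon(L)$.

**Step 1: laws of large numbers.** Let $(X'_C)$ be an independent copy of $(X_C)$. We claim that, in probability as $\varepsilon\to0$,
$$\max_C|X_C|\to0,\qquad\sum_CX_C^2-v\to0,\qquad\sum_CX_CX_C'\to0.\tag{6}$$

Write $X_C=b_C\xi_C$ with $b_C=\|1_C\Phi_\varepsilon\|_2$, omitting cubes with $b_C=0$. Then $\sum b_C^2\le1$ and $\max b_C\to0$. Also $\xi_C^2\le\sum_{x\in C}|Y^\varepsilon(x)|^2$, so the $\xi_C^2$ are uniformly integrable in the sense of (M4). Consequently $\sum_C\mathbb E[X_C^2;|X_C|>\delta]\to0$ for every $\delta>0$. This proves the first claim.

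For the second, choose a real $h\in C_c^\infty(\mathbb R)$ with $\sup_C\mathbb E|\xi_C^2-h(\xi_C)|\le\delta$ for small $\varepsilon$. Fourier inversion gives
$$|\operatorname{Cov}(h(\xi_C),h(\xi_D))|\le c_h\Delta_\varepsilon(\rho)\quad\text{if }\operatorname{dist}(C,D)\ge\rho .$$
Hence
$$\operatorname{Var}\sum_Cb_C^2h(\xi_C)\le c_h\Delta_\varepsilon(\rho)+c_{h,\rho}\max_Cb_C^2 .$$
Let $\varepsilon\to0$, then $\rho\to\infty$, then $\delta\to0$.

For the third, the vectors $1_D\Phi_\varepsilon/b_D$ are orthonormal. By (M2) and duality, $\sum_D(\mathbb EZ\xi_D)^2\le\Lambda\mathbb EZ^2$ for every real $Z\in L^2$. Thus
$$\mathbb E\Big(\sum_CX_CX'_C\Big)^2=\sum_{C,D}b_D^2(\mathbb EX_C\xi_D)^2\le\Lambda^2\max_Db_D^2\to0 .$$

**Step 2: random halves.** Give the cubes independent fair signs $\eta_C$. Let $S_\pm$ be the sum of the $X_C$ with $\eta_C=\pm1$. Put $G_\pm(\eta)=\mathbb Ee^{isS_\pm}$, where the expectation is over the field only. With $S'=\sum X'_C$, averaging over the signs gives
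$$\mathbb E_\eta G_\pm=\mathbb E\Big[e^{isS/2}\prod_C\cos\frac{sX_C}2\Big],$$
$$\mathbb E_\eta|G_\pm|^2=\mathbb E\Big[e^{is(S-S')/2}\prod_C\cos\frac{s(X_C-X'_C)}2\Big].$$
By (6), the two products differ from $e^{-s^2v/8}$ and $e^{-s^2v/4}$, respectively, by quantities tending to zero in probability. Since the products are bounded,
$$\mathbb E_\eta G_\pm=\chi(s/2)e^{-s^2v/8}+o(1),\qquad\mathbb E_\eta|G_\pm|^2=|\chi(s/2)|^2e^{-s^2v/4}+o(1).$$
The variances of $G_\pm$ with respect to $\eta$ therefore tend to zero, and
$$\mathbb E_\eta[G_+G_-]=\chi(s/2)^2e^{-s^2v/4}+o(1).\tag{7}$$

**Step 3: decoupling the halves.** Let $\rho=\lfloor\sqrt L\rfloor$. Let $\Gamma_a$ be the set of $x$ for which some coordinate of $x-a$ lies in $\{0,\dots,\rho-1\}$ modulo $L$. Put $c_a=\|1_{\Gamma_a}\Phi_\varepsilon\|_2$. The average of $c_a^2$ over $a$ is at most $d\rho/L$.

Deleting the sites of $\Gamma_a$ changes each of $S,S_+,S_-$ by at most $\sqrt\Lambda\,c_a$ in $L^2$. After this deletion, the supports of the two halves are at distance at least $\rho$. So for every $\eta$,
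$$|\chi_\varepsilon(s)-G_+G_-|\le\Delta_\varepsilon(\rho)+3|s|\sqrt\Lambda\,c_a .$$
Combining this with (7) and averaging over $a$, we get
$$\limsup_{\varepsilon\to0}\frac1{L^d}\sum_a\Big|\chi(s)-\chi(s/2)^2e^{-s^2v_\varepsilon(L,a)/4}\Big|\le\limsup_{\varepsilon\to0}\Delta_\varepsilon(\rho)+3|s|\sqrt{\Lambda d\rho/L}.\tag{8}$$
The right side tends to zero as $L\to\infty$.

**Step 4: the functional equation.** Consider the law of $v_\varepsilon(L,a)$ when $a$ is uniform. Take weak limit points, first in $\varepsilon$ and then in $L$. This gives a probability measure $\pi$ on $[0,\Lambda]$ with mean $\sigma^2$. By (8), every $v\in\operatorname{supp}\pi$ satisfies
$$\chi(s)=\chi(s/2)^2e^{-s^2v/4}\qquad\text{for all }s .$$
Iterating,
$$\chi(s)=\chi(2^{-m}s)^{2^m}\exp\big(-\tfrac12s^2v(1-2^{-m})\big).$$
By (5), the first factor tends to $1$ as $m\to\infty$. Hence $\chi(s)=e^{-s^2v/2}$. This determines $v$, so $\pi$ is a point mass and $v=\sigma^2$. ∎

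**Proof of Theorem 1(a),(b) for class M.** By (M1) and (M2), Lemma 6 applies with $M_\varepsilon(x)=Q_\varepsilon(x+z,x)$ and $M=R(\cdot,z)$. Summing against $w_L(z)$ gives
$$\lim_{\varepsilon\to0}v_\varepsilon(L)=\sum_{p,j}\int h_{pj}^*\hat R_L(r_p+\tau\nabla\lambda_j,\theta)h_{pj}\,d\theta,$$
where $\hat R_L(r,\theta)=\sum_zw_L(z)R(r,z)e^{iz\cdot\theta}$ is the Fejér mean.

Applying (M2) to the real and imaginary parts of a plane wave on a cube of side $L$ near $r/\varepsilon$ shows that $0\le\hat R_L\le\Lambda$. Since $\hat R$ is continuous, $\hat R_L\to\hat R$ pointwise. By dominated convergence, the last display tends to $\sigma^2$ as $L\to\infty$. Proposition 7 now proves (a).

Under (1),
$$|\mathbb ES_\varepsilon^2-v_\varepsilon(L)|\le\|\Phi_\varepsilon\|_2^2\sum_z(1-w_L(z))\sup_{\varepsilon,x}\|Q_\varepsilon(x+z,x)\|.$$
This tends to zero as $L\to\infty$, uniformly in $\varepsilon$, which proves (b). ∎

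## 5. Class K

We use martingale approximation, in the tradition of Gordin and as in [PW, CC, Bj]. No rate is needed because an $L^2$ error in the data stays small for all time; see (11).

### Two cited theorems

**Rokhlin–Sinai–Kamiński theorem** ([K, Theorem B]; see also [Bj, Theorem 3.1]). *If $T$ has completely positive entropy, there is a $\sigma$-algebra $\mathcal F_0$ such that the algebras $\mathcal F_x=T_x^{-1}\mathcal F_0$ have the following properties modulo null sets.*

- *They increase in lexicographic order, generate the full $\sigma$-algebra, and have trivial intersection.*
- *If $\mathbb Z^d$ is cut into a lower part $I$ with no maximum and an upper part $J$ with no minimum, then $\bigvee_{x\in I}\mathcal F_x=\bigcap_{x\in J}\mathcal F_x$.*

Applying martingale convergence in each coordinate in turn, we obtain an orthogonal decomposition of the centered $L^2$ functions:
$$L^2_0=\bigoplus_{x\in\mathbb Z^d}H\circ T_x,\qquad H=L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-e_d}).\tag{9}$$
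Approximation by finite sums in (9) shows that
$$\mathbb E[g\cdot(g\circ T_x)]\to0\quad(|x|\to\infty)\qquad\text{for all }g\in L^2_0.\tag{10}$$

**McLeish's theorem** [Mc]. *Let $(X_{\varepsilon,i})$ be a martingale difference array. Suppose that $\max_i|X_{\varepsilon,i}|$ is bounded in $L^2$ and tends to zero in probability, and that $\sum_iX_{\varepsilon,i}^2\to\sigma^2$ in probability. Then $\sum_iX_{\varepsilon,i}\Rightarrow N(0,\sigma^2)$.*

### Proof of Theorem 1(a),(b) for class K

First let $\psi_p\in\mathcal D_\infty$. Put $A=\sum_{p,j}\|h_{pj}\|_\infty$, so that $\|\hat\Phi_\varepsilon\|_\infty\le A$.

**Step 1: spectral densities.** By (9), a centered vector $f$ can be written $f=\sum_yf^{(y)}\circ T_y$, with the components of $f^{(y)}$ in $H$. Put $\tilde f(\theta)=\sum_ye^{-iy\cdot\theta}f^{(y)}$. By orthogonality, $\int\mathbb E|\tilde f|^2d\theta=\|f\|_2^2$, and the field $f\circ T_x$ has spectral density $\mathbb E\tilde f\tilde f^*$.

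The function $\sum_m\|\mu_m\|\,\|\tilde f_m(\theta)\|_{L^2(\mathbb P)}$ belongs to $L^2(d\theta)$. So for almost every $\theta$, the series $\tilde F(r,\theta)=\sum_ma_m(r)\tilde f_m(\theta)$ converges uniformly in $r$. Thus $\hat R=\mathbb E\tilde F\tilde F^*$ is continuous in $r$, and $\sup_r\|\hat R(r,\cdot)\|\in L^1$. The proposed limit variance is
$$\sigma(F)^2=\sum_{p,j}\int\mathbb E\big|\tilde F(r_p+\tau\nabla\lambda_j,\theta)^*h_{pj}\big|^2d\theta .$$

**Step 2: stability.** We have
$$[a_m(\varepsilon\,\cdot)\Phi_\varepsilon]^\wedge(\theta)=\int\hat\Phi_\varepsilon(\theta+\varepsilon k)\,\mu_m(dk),$$
which is bounded by $A\|\mu_m\|$. By Step 1,
$$\Big\|\sum_x\Psi(x)\cdot f\circ T_x\Big\|_2\le\|\hat\Psi\|_\infty\|f\|_2\qquad(\Psi\in\ell^1).$$
Let $F'=\sum a_mf'_m$ be another profile. These two bounds, and Minkowski's inequality for $\sigma$, give
$$\|S_\varepsilon(F)-S_\varepsilon(F')\|_2+|\sigma(F)-\sigma(F')|\le2A\sum_m\|\mu_m\|\,\|f_m-f'_m\|_2 .\tag{11}$$
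This is uniform in $\varepsilon$. It therefore suffices to prove (a) and (b) when only finitely many $f_m^{(y)}$ are nonzero.

**Step 3: the finite case.** Now $Q_\varepsilon(x+z,x)$ and $R(r,z)$ vanish for $z$ outside a fixed finite set. They are bounded, and $Q_\varepsilon(x+z,x)-R(\varepsilon x,z)\to0$ uniformly, since the $a_m$ are uniformly continuous. Lemma 6 gives $\mathbb ES_\varepsilon^2\to\sigma^2$.

Let $g=(g_1,\dots,g_l)$ be a real orthonormal basis for the span of all components of the $f_m^{(y)}$. Rearranging the sum gives
$$S_\varepsilon=\sum_xX_x,\qquad X_x=\beta_\varepsilon(x)\cdot g\circ T_x .$$
Each $\beta_\varepsilon(x)$ is a combination of boundedly many values $\Phi_\varepsilon(x-y)$ with bounded deterministic coefficients. Thus $\|\beta_\varepsilon\|_\infty\to0$ by (4), and $\|\beta_\varepsilon\|_2^2=\mathbb ES_\varepsilon^2\to\sigma^2$.

Truncate $\beta_\varepsilon$ to finite support, with an $\ell^2$ error tending to zero. Listed in lexicographic order, the $X_x$ are martingale differences. Since $g\in L^2$, Lindeberg's condition holds, and this gives both requirements on $\max|X_x|$.

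It remains to treat the sum of squares:
$$\sum_xX_x^2-\|\beta_\varepsilon\|_2^2=\sum_{i,k}\sum_x\beta_{\varepsilon,i}(x)\beta_{\varepsilon,k}(x)\,(g_ig_k-\delta_{ik})\circ T_x .$$
The weights are bounded in $\ell^1$ and tend to zero in $\ell^\infty$. If $g_ig_k-\delta_{ik}$ is replaced by a function in $L^2_0$, the inner sum tends to zero in $L^2$ by (10). Since $L^2_0$ is dense in the centered $L^1$ functions, the original sum tends to zero in $L^1$. McLeish's theorem now proves (a).

**Step 4: extension to $\mathcal D_2$ under (M2).** Condition (M2) passes to each stationary field $F(r)\circ T_x$. By continuity in $r$, for almost every $\theta$ we have $\hat R(r,\theta)\le\Lambda$ for all $r$.

Choose smooth even cutoffs $0\le\zeta_N\le1$ that vanish near the compact null set $\{\det\hat V=0\}$ and tend to $1$ almost everywhere. For $\psi_p\in\mathcal D_2$, the function with Fourier transform $\zeta_N\hat\psi_p$ lies in $\mathcal D_\infty$. This replacement changes $S_\varepsilon$ in $L^2$, and changes $\sigma$, by at most
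$$\sqrt\Lambda\sum_{p,j}\|(1-\zeta_N)h_{pj}\|_2.$$
The bound is independent of $\varepsilon$ and tends to zero as $N\to\infty$. ∎

### Trivial tail implies completely positive entropy

We include a proof of this standard fact, writing $\mathsf H$ for Shannon entropy. Let $\xi$ be a stationary field with trivial tail, and let $\mathcal P$ be a finite partition of zero mean entropy. Its mean entropy $h_L(\mathcal P)$ under the subgroup $L\mathbb Z^d$ is also zero.

Choose a finite partition $\mathcal P'$ depending on finitely many sites, with $\mathsf H(\mathcal P|\mathcal P')+\mathsf H(\mathcal P'|\mathcal P)<\delta$. For large $L$,
$$\delta>h_L(\mathcal P')\ge\mathsf H\big(\mathcal P'\,\big|\,\xi(x),\ |x|>L/2\big).$$
By tail triviality, the right side tends to $\mathsf H(\mathcal P')$. Hence $\mathsf H(\mathcal P)\le2\delta$ for every $\delta>0$, so $\mathcal P$ is trivial.

## 6. Tightness and single samples

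**Proof of Theorem 1(c).** Apply (3) to test functions supported at one site. Then (M2), or (11) with $F'=0$, gives
$$\sup_{\varepsilon,x,t}\mathbb E|Y^\varepsilon(x,t)|^2<\infty .$$
For $\alpha<\alpha'<-d/2$, the shifted fields therefore have bounded second moments in $\mathcal H_{\alpha'}$. This space embeds compactly in $\mathcal H_\alpha$, so their laws are tight. Part (a) identifies the limit. ∎

**Proof of Corollary 3.** Let $D_\varepsilon(x)$ denote the bracket, with $f$ bounded and Lipschitz. We claim that $\mathbb ED_\varepsilon(x)D_\varepsilon(y)\to0$ uniformly over $\varepsilon x,\varepsilon y\in\operatorname{supp}\varphi$ with $|x-y|\ge\varepsilon^{-1/2}$.

By compactness, it suffices to consider sequences with $\varepsilon x\to r$ and $\varepsilon y\to r'$. Theorem 1 gives $(Z_\varepsilon(x),Z_\varepsilon(y))\Rightarrow\gamma_r\otimes\gamma_{r'}$. The measures $\gamma_{\varepsilon x}\otimes\gamma_{\varepsilon y}$ have the same limit, by dominated convergence in the formula for $\mathcal Q$. Under these product measures, the product of the two brackets has mean zero. Weak convergence is uniform over uniformly bounded, uniformly Lipschitz functions, so the claim follows.

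Now let $b_\varepsilon$ be deterministic weights supported where $\varepsilon x\in\operatorname{supp}\varphi$, with $\varepsilon^d\sum b_\varepsilon^2$ bounded. Separating far and near pairs and using Cauchy–Schwarz,
$$\mathbb E\Big(\varepsilon^d\sum_xb_\varepsilon(x)D_\varepsilon(x)\Big)^2=o(1)+O(\varepsilon^{d/2}).\tag{12}$$
Taking $b_\varepsilon(x)=\varphi(\varepsilon x)$ proves the first assertion.

For a quadratic form $f$, with associated bilinear form $f(\cdot,\cdot)$, the bracket is
$$2f(m_\varepsilon,Z_\varepsilon)+f(Z_\varepsilon)-\int f\,d\gamma_{\varepsilon x}.$$
Along every sequence with $\varepsilon x\to r$, both the law and the second moment of $Z_\varepsilon(x)$ converge. So $|Z_\varepsilon(x)|^2$ is asymptotically uniformly integrable, uniformly for $\varepsilon x\in\operatorname{supp}\varphi$.

Replace $Z_\varepsilon$ and the Gaussian variable by their radial projections onto a large ball. By Cauchy–Schwarz and the bound on $m_\varepsilon$, the resulting $L^1$ error is arbitrarily small. The truncated Gaussian variable is still centered. The truncated terms tend to zero by (12), with weights $\varphi(\varepsilon x)m_{\varepsilon,i}(x)$ and $\varphi(\varepsilon x)$. ∎

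## 7. Sharpness

### Proof of Theorem 2

**2 implies 1.** The matrix $\hat V$ is analytic. Its multiplicities are locally constant and its eigenvalues are analytic off a closed null set [DS, Lemma 2.2]. The zero set of $\det\hat V$ is also null. This gives (H1).

Suppose (H2) fails. By analyticity, $\lambda_j-\lambda_k=w\cdot\theta+c$ on some ball, for some $j\neq k$. The function
$$\det\big(B(\theta)\otimes1-1\otimes B(\theta)-i(w\cdot\theta+c)\big)$$
is analytic on $\mathbb R^d$ and vanishes on that ball, so it vanishes everywhere. Since $B$ is bounded, $w=0$. This contradicts statement 2.

**1 implies 3.** Apply Theorem 1 to velocity observables, with $\varepsilon=1/t$.

**3 implies 2.** Suppose first that $\det\hat V\equiv0$, and let $\Pi_0$ be the projection onto $\ker\hat V$. Take $u(\cdot,0)=0$, and let the components of $\dot u(\cdot,0)$ be independent fair signs. These data satisfy V1–V4.

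The component $\dot u_a(0,t)$ is a sum of the signs with coefficients $c_i(t)$, where $\sum c_i(t)^2\le1$. One coefficient is $\int(\cos t\hat V^{1/2})_{aa}\,d\theta$. Its time average tends to $\int(\Pi_0)_{aa}\,d\theta$, which is positive for some $a$. So the fourth cumulant $-2\sum c_i(t)^4$ does not tend to zero. All moments are bounded in $t$, so there is no Gaussian limit.

Suppose next that $\det\hat V\not\equiv0$ and $\lambda_j-\lambda_k=c$ on a ball $J$, with $j\ne k$. Then $c\ne0$. Shrinking $J$, we may assume that $J\cap(-J)=\emptyset$. We may also choose $e\in\mathbb R^n$ so that, for $\psi=(0,e\delta_0)$, both $h_j=P_j\hat\psi$ and $h_k=P_k\hat\psi$ are nonzero on $J$. For a real nonzero $\beta\in C_c^\infty(J)$, put
$$g=\beta\left(\frac{P_j^*h_j}{|h_j|^2}+\frac{P_k^*h_k}{|h_k|^2}\right),\qquad\text{so that}\qquad g^*e^{tB}\hat\psi=\beta\,(e^{it\lambda_j}+e^{it\lambda_k}).$$
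Consider the two real stationary Gaussian fields with spectral densities
$$I\qquad\text{and}\qquad I+(gg^*)(\theta)+\overline{(gg^*)(-\theta)} .$$
The corresponding variances of $e\cdot\dot u(0,t)$ differ by $4(1+\cos ct)\int\beta^2d\theta$. For at least one of the two fields, the law therefore does not converge.

It remains to check V1–V4 for these fields. The densities are smooth, which gives V1 and V2, and also V4 by Wick's formula.

For V3, put $\delta=\sum_{|z|\ge\rho}\|R(z)\|$, which decays rapidly in $\rho$. Take two linear observables with supports at distance at least $\rho$. Let $b$ be their covariance and $2s$ the sum of their variances. Since $\hat R\ge I$, we have $|b|\le\delta s$. For $\delta\le1/2$, the difference defining $\Delta_\varepsilon(\rho)$ is
$$e^{-s}|e^{-b}-1|\le\delta se^{-s/2}\le\delta .\qquad∎$$

### None of (M2), (M3), (M4) can be deleted

Take $d=n=1$, $\hat V=3-2\cos\theta$, and $S_\varepsilon=\dot u(0,1/\varepsilon)=\langle Y^\varepsilon,\Phi_\varepsilon\rangle$. By Lemma 6, $\|\Phi_\varepsilon\|_2^2\to\sigma^2>0$, where $\sigma^2$ is the variance predicted for $\hat R=I$. Let $\xi$ be standard Gaussian white noise. Each example below satisfies (M1) with $\hat R=I$ and the other two conditions.

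- **Without (M2).** Let $p=\|\Phi_\varepsilon\|_\infty$ and $Y^\varepsilon=\xi+\zeta\Phi_\varepsilon$. Here $\zeta$ is independent of $\xi$, and equals $(1-p)/p$ with probability $p$ and $-1$ otherwise. The perturbation has variance at most $p$ at each site, and $\Delta_\varepsilon(1)=O(p)$. Yet $S_\varepsilon\Rightarrow N(-\sigma^2,\sigma^2)$.
- **Without (M3).** Let $Y^\varepsilon=\zeta\xi$, where $\zeta$ is bounded and independent of $\xi$, $\mathbb E\zeta^2=1$, and $|\zeta|$ is not constant. The limit is a non-Gaussian scale mixture.
- **Without (M4).** Let all components be independent, equal to $\pm1/\varepsilon$ with probability $\varepsilon^2/2$ each, and zero otherwise. With probability tending to one, the data vanish on $|x|\le\varepsilon^{-3/2}$. By Lemma 4, the $\ell^2$ mass of $\Phi_\varepsilon$ outside this interval tends to zero. Hence $S_\varepsilon\to0$ in probability. This example even satisfies V1–V3.

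### Mixing of all orders does not suffice in class K

Use the same chain. Choose an interval $I\subset(0,\pi)$ on which $\omega'>0$ and $\omega''>0$. Let $\nu$ be the Cantor–Lebesgue measure on a triadic interval inside $\omega(I)$. Let $\kappa$ be the symmetrization of its image under the inverse function of $\omega|_I$.

By Kaufman's theorem [MS, Theorem 3.1], the image of the Cantor–Lebesgue measure under a $C^2$ map with nonvanishing second derivative has Fourier transform tending to zero. So the stationary Gaussian sequence with spectral measure $\kappa$ has correlations tending to zero, and is therefore mixing of all orders.

Use this sequence as the initial velocity, with zero initial displacement. Then
$$\mathbb E\,\dot u(0,t)^2=\frac12+\frac12\int\cos(2ty)\,\nu(dy).$$
The integral has time average zero. By self-similarity, it equals a fixed nonzero constant at $t=\pi3^k$ for all large $k$. The Gaussian law of $\dot u(0,t)$ therefore does not converge.

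## References

- [Bj] M. Björklund, *Completely positive entropy and Fourier central limit theorems for stationary random measures*, arXiv:2608.22342.
- [BS] W. Bryc, W. Smoleński, *Moment conditions for almost sure convergence of weakly correlated random variables*, Proc. Amer. Math. Soc. 119 (1993).
- [BT] R. C. Bradley, C. Tone, *A central limit theorem for non-stationary strongly mixing random fields*, arXiv:1512.01310.
- [CC] G. Cohen, J.-P. Conze, *The CLT for rotated ergodic sums and related processes*, Discrete Contin. Dyn. Syst. 33 (2013).
- [D1] T. V. Dudnikova, *Lattice dynamics in the half-space, II. Energy transport equation*, arXiv:0905.4806.
- [D2] T. V. Dudnikova, *Caricature of hydrodynamics for lattice dynamics*, arXiv:1110.0616.
- [D3] T. V. Dudnikova, *On the energy current for harmonic crystals*, arXiv:1706.06429.
- [DKS] T. V. Dudnikova, A. I. Komech, H. Spohn, *On the convergence to statistical equilibrium for harmonic crystals*, arXiv:math-ph/0210039.
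- [DPST] R. L. Dobrushin, A. Pellegrinotti, Yu. M. Suhov, L. Triolo, *One-dimensional harmonic lattice caricature of hydrodynamics*, J. Stat. Phys. 43 (1986).
- [DS] T. V. Dudnikova, H. Spohn, *Local stationarity for lattice dynamics in the harmonic approximation*, arXiv:math-ph/0505031.
- [K] B. Kamiński, *Decreasing nets of σ-algebras and their applications to ergodic theory*, Tôhoku Math. J. 43 (1991).
- [Mc] D. L. McLeish, *Dependent central limit theorems and invariance principles*, Ann. Probab. 2 (1974).
- [Mi] A. Mielke, *Macroscopic behavior of microscopic oscillations in harmonic lattices via Wigner–Husimi transforms*, Arch. Ration. Mech. Anal. 181 (2006).
- [MS] C. Mosquera, P. Shmerkin, *Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images*, arXiv:1710.06812.
- [P] M. Peligrad, *On the asymptotic normality of sequences of weak dependent random variables*, J. Theoret. Probab. 9 (1996).
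- [PW] M. Peligrad, W. B. Wu, *Central limit theorem for Fourier transforms of stationary processes*, Ann. Probab. 38 (2010).
- [W] C. S. Withers, *Central limit theorems for dependent variables. I*, Z. Wahrsch. Verw. Gebiete 57 (1981).
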